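\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\lk}{\operatorname{lk}}

\title{The classification of $L$-space graph links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which graph links in the three-sphere are $L$-space links. Algebraic links are the simplest case of the answer. For arbitrary links, we show that a splice is an $L$-space link exactly when its two halves are and their Alexander polynomials satisfy explicit inequalities.
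\end{abstract}

\maketitle

\begin{definition}
A rational homology sphere $Y$ is an \emph{$L$-space} if the dimension of $\widehat{HF}(Y)$ over $\F=\Z/2$ equals $|H_1(Y)|$. A link $L\subset S^3$ is an \emph{$L$-space link} if every integral surgery on $L$ with large enough coefficients is an $L$-space. It is a \emph{graph link} if its exterior is a graph manifold.
\end{definition}

Gorsky and N\'emethi \cite{GN1} proved that algebraic links are $L$-space links. Algebraic links are the graph links whose splice diagrams have positive weights and positive edge determinants \cite[Theorem 9.4]{EN}. We replace this sufficient condition by a necessary and sufficient one. A split link is an $L$-space link exactly when its parts are, so we consider non-split graph links $L$.

The JSJ decomposition presents $L$ as a splice of links with Seifert fibered exteriors, arranged in a tree \cite{EN}. We call these links \emph{pieces} and their components $K_i$ \emph{slots}. A slot is either a component of $L$ or is spliced to a slot of an adjacent piece. Splicing identifies the slope $s$ with the slope $1/s$. By \cite{BM} there are three kinds of pieces.

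A \emph{positive} piece is a union of orbits of the circle action with coprime weights $p,q\ge1$. Exceptional orbits that are not slots are called \emph{leaves}. Let $i$ run over the slots and leaves, let $w_i$ be the multiplicity of the orbit $K_i$, and put $P=pq$, so that $\lk(K_i,K_j)=P/(w_iw_j)$. Fix integers $\beta_i$ with $\sum\beta_i/w_i=1/P$, and set
\[
\psi_i(x)=\frac{\beta_i}{w_i}+\frac{x}{w_i^2-Px},\qquad f_i=\frac{P}{w_i^2}.
\]
A \emph{negative} piece is the mirror image of a positive piece other than the unknot and the Hopf link. A \emph{key chain} is an unknot $K_0$, its \emph{axis}, together with at least two meridians $K_i$. Here we set $\psi_0(x)=-1/x$ and $\psi_i(x)=x$ for $i\ne0$.

In positive pieces and key chains, $\psi_i(x)$ is the Seifert invariant of the filling of $K_i$ with slope $1/x$. The number $f_i$ is the slope of the fiber.

\begin{definition}\label{def:test}
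Suppose that each slot of a positive piece or key chain carries a rational number $x_i\ge0$. For integers $k\ge1$ put
\[
\begin{array}{lll}
y_i=\psi_i(x_i), & u_i(k)=\lfloor ky_i\rfloor+1 & \text{for a slot},\\[2pt]
y_i=\beta_i/w_i, & u_i(k)=\lceil ky_i\rceil & \text{for a leaf}.
\end{array}
\]
A slot of a positive piece is \emph{critical} if $x_if_i\ge1$. The only critical slot of a key chain is its axis. The piece \emph{passes} if it has no critical slot, or if it has exactly one critical slot $j$ and either $y_j=\infty$ or
\begin{equation}\label{eq:test}
\sum_i u_i(k)\le1\qquad\text{for all }k\ge1.
\end{equation}
The \emph{output} at a slot $o$ is the number $N$ defined by
\begin{equation}\label{eq:out}
\psi_o(1/N)=-R,\qquad R=\max_{k\ge1}\frac1k\Big(\sum_{i\ne o}u_i(k)-1\Big),
\end{equation}
where $R=\infty$ if $y_i=\infty$ for some $i\ne o$. Thus $N=f_o-1/(w_o^2R+w_o\beta_o)$ in a positive piece. In a key chain, $N=R$ for $o=0$ and $N=-1/R$ for $o\ne0$.
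\end{definition}

Choose any piece as the root and work from the ends of the tree towards it. Put $x_i=0$ if the slot $i$ is a component of $L$ or points towards the root. Otherwise let $x_i$ be the output of the adjacent piece at the slot spliced to $i$. We stop if some piece does not pass. Links with key chains require one more, purely combinatorial, datum.

\begin{definition}\label{def:type}
Each slot $o$ \emph{emits} a type in $\{0,1,2\}$, computed from the types $\sigma_i$ received by the other slots of its piece. A component of $L$ receives $0$, and a spliced slot receives the type emitted by its partner. In a positive piece, $o$ emits
\begin{itemize}
\item $0$, if $K_o$ is unknotted in the piece and all $\sigma_i$ vanish;
\item $\sigma_j$, if $j$ is the only slot with $\sigma_j\ne0$ and $\lk(K_j,K_o)=1$;
\item $2$ in all other cases.
\end{itemize}
In a key chain the axis emits $\max_i\sigma_i$, and a meridian $o$ emits the largest of the numbers $\sigma_0$ and $\sigma_i-1$, $i\ne0,o$.
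\end{definition}

Our main result is the following.

\begin{theorem}\label{th:graph}
A non-split graph link is an $L$-space link if and only if
\begin{itemize}
\item[(i)] it has no negative piece,
\item[(ii)] the types emitted by any two slots spliced to each other add up to at most $2$, and
\item[(iii)] every piece passes.
\end{itemize}
If there are no key chains, then {\rm(ii)} holds automatically.
\end{theorem}

For an algebraic link no slot is critical, which recovers the theorem of \cite{GN1}. For iterated torus knots we recover the results of Hedden \cite{Hed} and Hom \cite{Hom1}. For links, the closest earlier work is that of Gorsky and Hom \cite{GH}, who settled the cable links $K_{rm,rn}$ of a knot, and that of S.~Rasmussen \cite{R2}. She found all $L$-space surgeries on torus link satellites of a knot, and inner approximations of this set for iterated torus link satellites. Her recursion \cite{R1} decides whether any one graph manifold is an $L$-space, and it is the source of the floor functions above.

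Theorem \ref{th:graph} rests on a result about arbitrary links. Let $L$ be an oriented $L$-space link with $r$ components and linking numbers $\ell_{ij}$. Its $H$-function is defined on $\prod_i(\Z+\frac12\sum_{j\ne i}\ell_{ij})$, and is determined by the suitably normalized Alexander polynomials of $L$ and its sublinks \cite{GN2,BG}. Fix a component $K$, and let $\ell=(\ell_j)$ be the vector of its linking numbers with the other components. Write $s=(s_K,s_0)$. Let $\mu=(1,0)$ and $\lambda=(0,\ell)$ be the classes of the meridian and longitude of $K$ in $H_1(S^3\setminus L)=\Z^r$.

\begin{definition}\label{def:inv}
Put $G(s)=H(s-\mu)-H(s)\in\{0,1\}$ and
\[
\cD=\{(a,b)\in\Z^2:\ G(s)=0\text{ and }G(s+a\mu+b\lambda)=1\text{ for some }s\}.
\]
Let $\sigma(L,K)=2$ if $(1,0)\in\cD$. Let $\sigma(L,K)=0$ if $\ell\ne0$ and neither $(1,0)$ nor $(0,-1)$ lies in $\cD$. Let $\sigma(L,K)=1$ otherwise. Set
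\begin{align*}
N(L,K)&=\sup\{a/b:\ b>0,\ (a,b)\in\cD\},\\
M(L,K)&=\sup\{a/b:\ b>0,\ (a,-b)\in\cD\},
\end{align*}
except that $M(L,K)=\infty$ when $\sigma(L,K)=2$.
\end{definition}

For example, an $L$-space knot of genus $g>0$ has $N=2g-1$ and $\sigma=2$. The set $\cD$ is modelled on the set $\cD^\tau$ of J.~and S.~Rasmussen \cite{RR}.

\begin{theorem}\label{th:splice}
Let $L\subset S^3$ be the splice of two links $L'$ and $L''$ along components $K'$ and $K''$, and assume that the splicing torus is incompressible in $S^3\setminus L$. Then $L$ is an $L$-space link if and only if $L'$ and $L''$ are $L$-space links and the invariants of $(L',K')$ and $(L'',K'')$ satisfy
\[
N'N''<1,\qquad \sigma'+\sigma''\le2,\qquad M'M''<1\ \text{ in case }\sigma'=\sigma''=1.
\]
\end{theorem}

Consequently, the Alexander polynomials reduce the recognition of $L$-space links to the case of hyperbolic links. Hanselman, J.~Rasmussen and Watson \cite[Theorem 1.15]{HRW} showed that the pattern and companion of a satellite $L$-space knot are $L$-space knots. The idea of studying satellites through a gluing theorem appears in \cite{Hom2}. Santoro and Zhou \cite{SZ} used torsions of partial fillings to find the $L$-space surgeries on two-bridge links.

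For a manifold $X$ with torus boundary, let $J(X)\subset\mathbb{RP}^1$ be the closure of the set of slopes whose fillings are not $L$-spaces. It contains the rational longitude. One calls $X$ \emph{Floer simple} if it has two $L$-space fillings. The proofs use the following known results.

\smallskip
(a) \cite[Section 3]{BG} One has $H(-s)=H(s)+\sum s_i$. There is a constant $C$ such that for $s_i\ge C$ the value $H(s)$ is that of the $H$-function of $L\setminus K_i$ at $(s_j-\ell_{ij}/2)_{j\ne i}$.

Hence $G(s)=0$ for $s_K\gg0$ and $G(s)=1$ for $s_K\ll0$, uniformly in $s_0$. It follows that $N,M\ge0$, and that a positive supremum in Definition \ref{def:inv} is attained. Also, $\cD$ can only shrink when we pass to a sublink containing $K$. In particular $\sigma=2$ whenever $K$ is knotted.

\smallskip
(b) \cite[Theorem 12.1]{MO}, \cite[Theorem 4.10]{BG} Let $\Lambda$ be a linking matrix of $L$ with large diagonal entries and rows $\Lambda_i$. Let $\fs_s$ be the spin$^c$ structure on the trace of the surgery with $c_1(\fs_s)=2s-\sum\Lambda_i$. The parallelepiped $\Lambda[-\frac12,\frac12]^r$, shifted slightly, contains one $s$ for each spin$^c$ structure on $S^3_\Lambda(L)$. For these $s$, the group $HF^-(S^3_\Lambda(L),\fs_s)$ is the homology of a complex that depends only on $L$ and $s$, and the correction term is
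\begin{equation}\label{eq:d}
\mathrm d(S^3_\Lambda(L),\fs_s)=\tfrac14\big(c_1(\fs_s)^2-r\big)-2H(s).
\end{equation}
So $L$ is an $L$-space link as soon as it has $L$-space surgeries whose least coefficient is arbitrarily large. Sublinks of $L$-space links are $L$-space links \cite{Liu}.

By (a), $H(s+\Lambda_i)-H(s)=s_i-\frac12\sum_{j\ne i}\ell_{ij}$ when $s_i\le-C$ and $s_i+\Lambda_{ii}\ge C$. Such a translation preserves the right side of \eqref{eq:d}. Therefore \eqref{eq:d} holds whenever $|s_i|\le\frac23\Lambda_{ii}$ for all $i$.

\smallskip
(c) \cite[Theorem 1.6]{RR} Let $X$ be Floer simple, and let $\phi$ be a nonzero real-valued homomorphism on $H_1(X)$. Expand the Turaev torsion $\tau(X)$ in the direction $\phi>0$. Consider the classes in $H_1(\partial X)$ whose image in $H_1(X)$ is $x-y$, where $y$ lies in the support of $\tau(X)$, $x$ does not, and $\phi(x)>\phi(y)$. If there are none, then $J(X)$ is the rational longitude. Otherwise the $L$-space slopes form a closed interval whose endpoints are consecutive slopes of such classes.

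\smallskip
(d) \cite[Theorem 1.14]{HRW} If $X'$ and $X''$ have incompressible torus boundary, then $X'\cup X''$ is an $L$-space if and only if $J(X')\cap J(X'')=\emptyset$.

If $\partial X'$ is compressible, then $X'$ is the connected sum of a solid torus and a closed manifold, and gluing it in amounts to a Dehn filling of $X''$ and a connected sum.

\smallskip
(e) \cite{JN,LS}, see \cite[Section 1.1]{R1}. A Seifert space over $S^2$ with finite invariants $y_i$ and $\sum y_i\ne0$ is an $L$-space if and only if $\sum\lfloor ky_i\rfloor\ge-1$ for all $k\ge1$, or $\sum\lceil ky_i\rceil\le1$ for all $k\ge1$.

\smallskip
(f) \cite[Theorem 4.6 and Section 6]{R1} Let $X$ be obtained from the product of a circle and a planar surface by closing all boundary tori but one, each in one of two ways. Either we attach a solid torus with Seifert invariant $y_i\ne\infty$, and put
\[
u_i^+(k)=\lceil ky_i\rceil,\qquad u_i^-(k)=\lfloor ky_i\rfloor.
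\]
Or we attach a Floer simple graph manifold with incompressible boundary, whose arc $J$ runs upwards from $y_i^-$ to $y_i^+$ in the Seifert coordinate (possibly through $\infty$), and put
\[
u_i^+(k)=\lfloor ky_i^+\rfloor+1,\qquad u_i^-(k)=\lceil ky_i^-\rceil-1.
\]
If $X$ is Floer simple, then $J(X)$ runs upwards from $-R^+$ to $-R^-$, where
\[
R^+=\sup_{k\ge1}\frac1k\Big(\sum u_i^+(k)-1\Big),\qquad
R^-=\inf_{k\ge1}\frac1k\Big(\sum u_i^-(k)+1\Big),
\]
and $R^\pm=\infty$ if some $y_i^\pm=\infty$. (This is immediate when the Seifert part is a solid torus or $T^2\times I$.)

\smallskip
(g) \cite{Wu}, \cite[Theorem 2.4.3]{CGLS} Let $T$ and $T_1$ be boundary tori of a compact orientable $3$-manifold, with $T$ incompressible. Suppose that $T$ compresses after filling $T_1$ along infinitely many slopes. Then either $T$ and $T_1$ bound a connected summand $T^2\times I$, or they are joined by an incompressible annulus whose slope on $T_1$ has distance at most $1$ from all these slopes.

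\medskip
Let $X_d$ be the exterior of $K$ after integral surgery on $L\setminus K$ with coefficients $d=(d_j)$, and let $\Lambda_0$ be the linking matrix of this surgery. By $d\to\infty$ we mean $\min d_j\to\infty$. The rational longitude of $X_d$ has slope $\rho_d=\ell^T\Lambda_0^{-1}\ell$, which tends to $0$. For large $d$ it is positive if $\ell\ne0$, and zero if $\ell=0$.

\begin{lemma}\label{lem:interval}
Let $L$ be an $L$-space link. For large $d$ we have $J(X_d)=[-M_d,N_d]$, where $-\infty\le-M_d\le\rho_d\le N_d<\infty$. As $d\to\infty$, $N_d\to N$ and $M_d\to M$, and a nonzero limit is attained for all large $d$. Moreover, for large $d$,
\[
M_d<0\ \text{ if }\sigma=0,\qquad 0\le M_d<\infty\ \text{ if }\sigma=1,\qquad M_d=\infty\ \text{ if }\sigma=2.
\]
\end{lemma}

\begin{proof}
The group $H_1(X_d)$ is the quotient of $\Z^r$ by the rows $\Lambda_j$, $j\ne K$. Write $[s]$ for the class of $s$ modulo these rows. The function $\phi(s)=s_K-\ell^T\Lambda_0^{-1}s_0$ descends to classes, and $\phi(a\mu+b\lambda)=a-b\rho_d$. Let $\Omega$ be the set of $s$ with $|s_j|\le\frac23d_j$ for all $j\ne K$.

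We first compute $\tau(X_d)$. Let $Y=S^3_d(L\setminus K)$, let $Y_n$ be the result of a further surgery on $K$ with large coefficient $n$, and let $W$ be the $2$-handle cobordism between them. Both are $L$-spaces. Restricting $\fs_s$ identifies the classes $\xi=[s]$ with the spin$^c$ structures on $W$, and so with the relative spin$^c$ structures of $(Y,K)$.

We apply the large surgery formula for rationally null-homologous knots \cite[Theorem 4.1]{OS}. For fixed $\xi$ and large $n$, it shows that the subcomplex $A^-_\xi\subset CF^-(Y)$ has homology $\F[U]$, and that its inclusion induces multiplication by $U^{V(\xi)}$, where
\[
\mathrm d(Y_n,\xi)=\mathrm d(Y,\xi)+\tfrac14\big(c_1(\xi)^2-1\big)-2V(\xi).
\]
Compare this with \eqref{eq:d}. The square of $c_1$ is additive, and the restriction of $\fs_s$ to the trace of the surgery on $L\setminus K$ depends only on $s_0$. Hence $V([s])-H(s)$ depends only on $s_0$ for $s\in\Omega$. Setting $G_d(\xi)=V(\xi-\mu)-V(\xi)$, we obtain
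\begin{equation}\label{eq:G}
G_d([s])=G(s)\qquad\text{for }s\in\Omega.
\end{equation}
The quotient $A^-_\xi/A^-_{\xi-\mu}$ computes $HFK^-(Y,K,\xi)$, so this group has Euler characteristic $G_d(\xi)$. The Euler characteristic of $\widehat{HFK}(Y,K)$ is $(1-[\mu])\tau(X_d)$ up to a unit \cite[Proposition 2.1]{RR}. Therefore, expanded in the direction $\phi>0$, the torsion is $\sum_\xi(1-G_d(\xi))\,\xi$ up to translation.

Let $\cD_d$ be the set of $(a,b)$ with $a>b\rho_d$ such that $G_d(\xi)=0$ and $G_d(\xi+a\mu+b\lambda)=1$ for some $\xi$. All large integers are $L$-space slopes of $X_d$, so (c) gives $J(X_d)=[-M_d,N_d]$ with the following endpoints. The number $N_d$ is the largest slope $a/b$ in $\cD_d$ with $b>0$. The number $-M_d$ is $-\infty$ if $\cD_d$ has an element with $b=0$, and otherwise it is the smallest slope in $\cD_d$ with $b<0$. If $\cD_d$ is empty, both endpoints are $\rho_d$.

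It remains to compare $\cD_d$ with $\cD$. Each class has a representative with $\Lambda_0^{-1}s_0\in[-\frac12,\frac12]^{r-1}$. It satisfies $|s_j|\le d_j/2+O(1)$ and $\phi(s)=s_K+O(1)$, with constants independent of $d$. By (a) and \eqref{eq:G}, there is a constant $C_1$ with $0<a-b\rho_d\le C_1$ on every $\cD_d$. Let $\delta=\min d_j$, and fix $\epsilon>0$ with $\epsilon|\ell_j|\le\frac1{10}$ for all $j$. For large $d$, equation \eqref{eq:G} shows the following.
\begin{itemize}
\item A fixed element of $\cD$ belongs to $\cD_d$, provided that $a>b\rho_d$.
\item An element of $\cD_d$ with $|b|\le\epsilon\delta$ belongs to $\cD$.
\end{itemize}
All other elements of $\cD_d$ have slope within $C_1/(\epsilon\delta)$ of $\rho_d$. As $\rho_d\to0$, the statements about $N_d$ follow, and so do those about the limit of $M_d$ when it is finite.

If $\sigma=2$, then $(1,0)\in\cD_d$ and $M_d=\infty$. If $\sigma\le1$, then $G_d$ is non-increasing along $\mu$, so $M_d$ is finite. If $\sigma=0$, then $G_d$ is also non-increasing along $-\lambda$. Hence $\cD_d$ has no element with $a\ge0\ge b$, and $M_d<0$. If $\sigma=1$, then either $\rho_d=0$ or $(0,-1)\in\cD_d$, and $M_d\ge0$.
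\end{proof}

\begin{lemma}\label{lem:inc}
Let $L$ be any link. If $\ell=0$ and the boundary torus $T$ at $K$ is incompressible in the exterior of $L$, then $\partial X_d$ is incompressible for some sequence $d\to\infty$.
\end{lemma}

\begin{proof}
Fill the other components one at a time with large coefficients. At each stage the first rational homology has a basis consisting of the meridians of the unfilled components. Since $\ell=0$, the image of $H_1(T)$ is spanned by $\mu$. So the meridian of the next component $K_j$ is not homologous to a class on $T$.

Suppose that infinitely many integral fillings of $K_j$ compress $T$. The only slope at distance at most $1$ from infinitely many integers is the meridian. In both cases of (g), the meridian of $K_j$ would then be homologous to a curve on $T$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:splice}:}
A surgery on $L$ is a union $X'_{d'}\cup X''_{d''}$. Suppose that $L$ is an $L$-space link, and fix a large $d'$. We claim that all large slopes are $L$-space slopes of $X'=X'_{d'}$.

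If $\partial X'$ is compressible, then the closed summand of $X'$ is an $L$-space, and the claim is clear. Let $\partial X'$ be incompressible. If $\ell''\ne0$, then $1/\rho''_{d''}$ is an $L$-space slope of $X'$ for every large $d''$. This follows from (d) if $\partial X''_{d''}$ is incompressible, and is immediate otherwise. These slopes tend to $+\infty$, so the claim follows from (c). If $\ell''=0$, choose $d''$ by Lemma \ref{lem:inc}. Since $0\in J(X''_{d''})$, fact (d) gives $\infty\notin J(X')$, and the claim follows again. By (b), $L'$ is an $L$-space link. By symmetry, so is $L''$.

Now assume that $L'$ and $L''$ are $L$-space links, and let $J'$ and $J''$ be the arcs of Lemma \ref{lem:interval} for large $d'$ and $d''$. Suppose that $x\in J'$ and $1/x\in J''$. If $0<x<\infty$, then $N'_{d'}N''_{d''}\ge1$. If $-\infty<x<0$, then $\sigma',\sigma''\ge1$ and $M'_{d'}M''_{d''}\ge1$. If $x$ is $0$ or $\infty$, then $\sigma'+\sigma''\ge3$. So the conditions of the theorem exclude such an $x$ for all large $d'$ and $d''$. The union is then an $L$-space: by (d) if both boundaries are incompressible, and otherwise because we fill one side along an $L$-space slope.

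Conversely, suppose that one of the conditions fails. Then such an $x$ exists for all large $d'$ and $d''$. If $N'N''\ge1$, take $x=N'$. If $\sigma'=\sigma''=1$ and $M'M''\ge1$, take $x=-M'$. If, say, $\sigma'=2$ and $\sigma''\ge1$, take $x=\infty$. In each case both arcs contain a slope other than the rational longitude, so both boundaries are incompressible. The only possible exception is the last case with $\ell''=0$, where we choose $d''$ by Lemma \ref{lem:inc}. By (d), $L$ has arbitrarily large surgeries that are not $L$-spaces. \hfill$\square$

\medskip
We turn to graph links. Consider a positive piece with $t$ exceptional orbits, counting both slots and leaves. Since $\sum\beta_i/w_i=1/P$ and $t\le2$, we have
\begin{equation}\label{eq:floor}
\sum_i\lfloor\beta_i/w_i\rfloor=1-t.
\end{equation}
Unless the piece is the unknot or the Hopf link, it has at least three slots and leaves in total. A slot $K_o$ is unknotted in the piece exactly when at most one $w_i$ with $i\ne o$ exceeds $1$.

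\begin{remark}\label{rem:max}
The maximum in \eqref{eq:out} exists. Indeed, the quotient tends to $\sum_{i\ne o}y_i$ as $k\to\infty$, and it is at least this limit for some $k$. If there is a slot other than $o$, take for $k$ a common denominator $Q$ of the $y_i$. Otherwise there are two leaves, and $k=p+q$ works. In particular $R\ge\sum_{i\ne o}y_i$.

Since $u_i(k+Q)=u_i(k)+Qy_i$, only $k\le Q$ matters in \eqref{eq:test} and \eqref{eq:out}. So the test is finite. If some slot $i\ne o$ has $x_i=0$ and $y_i\in\Z$, then $k=1$ suffices, because $u_i(k)-1=k(u_i(1)-1)$ and $u_j(k)\le ku_j(1)$ for all $j$.
\end{remark}

\begin{lemma}\label{lem:seifert}
Positive pieces and key chains are $L$-space links. Negative pieces are not.
\end{lemma}

\begin{proof}
We use (e). A large surgery on a positive piece has invariants $y_i\ge\beta_i/w_i$. Hence $\sum y_i>0$ and $\sum\lfloor ky_i\rfloor>k/P-2$ for all $k$. A large surgery on a key chain has invariants $-d_0$ and $1/d_i$, so $\sum y_i<0$ and $\sum\lceil ky_i\rceil\le0$.

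For a negative piece, consider very negative surgeries on its mirror image. At each slot, $y_i$ is slightly smaller than $\beta_i/w_i$. We still have $\sum y_i>0$, so $\sum\lceil ky_i\rceil\ge2$ for large $k$. If there are $t'$ regular slots, then \eqref{eq:floor} gives $\sum\lfloor y_i\rfloor=1-t-t'\le-2$.
\end{proof}

By Theorem \ref{th:splice}, every connected subtree of pieces of an $L$-space link splices to an $L$-space link. So the data in the next lemma are defined.

\begin{lemma}\label{lem:rec}
Let $L$ be a non-split $L$-space graph link other than the unknot and the Hopf link. Let $K$ be a component of $L$, which is the slot $o$ of a piece $S$. For a slot $i\ne o$, let $N_i,M_i,\sigma_i$ be the invariants of the link spliced to $i$, at the spliced component. Let them be $0$ if $i$ is a component of $L$. Then
\begin{itemize}
\item[(1)] $N(L,K)$ is the output at $o$ for $x_i=N_i$;
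\item[(2)] $\sigma(L,K)$ is the type emitted by $o$;
\item[(3)] $M(L,K)\le N(L,K)$ if $\sigma(L,K)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the number of pieces. Let $d\to\infty$ in such a way that the conclusion of Lemma \ref{lem:inc} holds for each link spliced to $S$ with zero linking vector. After discarding $L$-space summands, $X_d$ is as in (f). At a slot $i$ there are two possibilities. We may attach a manifold with incompressible boundary, for which $y_i^+=\psi_i(N_{i,d})$ and $y_i^-=\psi_i(-M_{i,d})$. Or we attach a solid torus with invariant $\psi_i(x)$, where $x>0$ tends to $0$; this happens only if $N_i=\sigma_i=0$. The maps $\psi_i$ preserve the orientation of $\mathbb{RP}^1$, so (f) gives
\[
\psi_o(1/N_d)=-R^+_d,\qquad \psi_o(-1/M_d)=-R^-_d.
\]

Suppose that all $y_i=\psi_i(N_i)$ are finite. By Lemma \ref{lem:interval}, for each fixed $k$ we have $u_i^+(k)=u_i(k)$ for large $d$. Moreover, $u_i^+(k)/k$ differs from the corresponding Seifert coordinate by at most $1/k$, uniformly in $d$. Hence $R_d^+\to R$. If some $y_i=\infty$, then $R_d^+$ equals or tends to $\infty$. This proves (1). In the same way, when the $y_i^-$ have finite limits, $R_d^-$ tends to the infimum $R^-$ formed with the eventual values of the $u_i^-(k)$.

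\smallskip
\emph{Let $S$ be positive.} Put $B=\sum_{i\ne o}\beta_i/w_i=1/P-\beta_o/w_o$. The function $s\mapsto\psi_o(1/s)$ decreases on $[-\infty,f_o)$. It takes the value $\beta_o/w_o$ at $-\infty$ and the value $-B$ at $0$. By Lemma \ref{lem:interval},
\[
\sigma=0\iff R_d^->B,\qquad \sigma=2\iff R_d^-\le-\beta_o/w_o.
\]
For leaves, and for slots with $\sigma_i=0$, we have $u_i^-(k)\ge\lfloor k\beta_i/w_i\rfloor$, with equality for fixed $k$ and large $d$. For slots with $\sigma_i\ge1$ we have $u_i^-(k)\le\lceil k\beta_i/w_i\rceil-1$. There are five cases.

If $K_o$ is knotted in $S$, then $w_o=1$ and $t=2$. Taking $k=1$ and using \eqref{eq:floor}, we get $R_d^-\le-\beta_o$. So $\sigma=2$. From now on let $K_o$ be unknotted in $S$.

If all $\sigma_i$ vanish, then $\sum u_i^-(k)+1>kB$ for every $k$, because at most one $w_i$ with $i\ne o$ exceeds $1$. There is a slot other than $o$, so the quotient by $k$ tends to a number greater than $B$. Hence $R_d^->B$ and $\sigma=0$.

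Suppose that $j$ is the only slot with $\sigma_j\ne0$, and that $\lk(K_j,K_o)=1$. Taking $k=P$ gives $R_d^-\le B$, so $\sigma\ge1$. All weights other than $w_j$ and $w_o$ are $1$, so $R^-=\psi_j(-M_j)+\sum_{i\ne j,o}\beta_i$. Since $P=w_jw_o$, we have the identity
\[
\psi_j(x)+\psi_o(1/x)+\sum_{i\ne j,o}\beta_i=0.
\]
It gives $M=M_j$, and hence $\sigma=\sigma_j$. By (a), the components spliced to the remaining slots are unknots. Deleting all components of $L$ at or behind these slots therefore leaves the link spliced to $j$. By (a) again $N\ge N_j$, and (3) follows by induction.

Suppose that some slot $j$ has $\sigma_j\ne0$ and $\lk(K_j,K_o)\ge2$. Then there is an exceptional orbit other than $K_j$ and $K_o$, so $w_j=1$. Apply Theorem \ref{th:splice} to $S$ and the link spliced to $j$. It gives $\sigma(S,K_j)\le1$, so $K_j$ is unknotted in $S$. Hence $w_o=1$ and $t=1$. Taking $k=1$ gives $R_d^-\le-\beta_o$, so $\sigma=2$.

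Finally, suppose that two slots have nonzero type and both link $K_o$ once. Then $w_i=1$ for all $i\ne o$. For $k=w_o$ we get $\sum u_i^-(k)+1\le w_oB-1=-\beta_o$, so $\sigma=2$.

\smallskip
\emph{Let $S$ be a key chain.} A meridian slot with $\sigma_i=0$ has $u_i^-(k)\ge0$ and $u_i^-(1)=0$. One with $\sigma_i=1$ has $u_i^-(k)\le-1$. In both cases the eventual values satisfy
\begin{equation}\label{eq:dom}
-u_i^-(k)\le u_i(k).
\end{equation}
For $\sigma_i=1$ this holds because $M_i\le N_i$ by induction. A meridian slot with $\sigma_i=2$ makes $R_d^-=\infty$.

If $o$ is the axis, then $M_d=-R_d^-$. This is negative if all $\sigma_i$ vanish, and infinite if some $\sigma_i=2$. In the remaining case it is finite, and $k=1$ shows that it is non-negative. Then $\sigma=1$, and \eqref{eq:dom} gives $M=-R^-\le R=N$.

If $o$ is a meridian, then $1/M_d=R_d^-$. Let $\sigma_0=0$. If some $\sigma_i=2$, then $M_d=0$, so $\sigma=1$ and $M=0$. Otherwise $u_0^-(1)\to-\infty$ forces $R_d^-<0$, so $\sigma=0$.

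Let $\sigma_0\ge1$. Apply Theorem \ref{th:splice} at the axis and use the case of the axis treated above. This gives $\sigma_i\le2-\sigma_0$ for the meridians $i\ne o$. If $\sigma_0=2$, then $u_0^-(k)=-1$ and $R_d^-=0$, so $\sigma=2$. If $\sigma_0=1$ and $M_0=0$, then $R_d^-$ equals $\infty$ or tends to $+\infty$, so $\sigma=1$ and $M=0$. If $\sigma_0=1$ and $M_0>0$, then $N_0\ge M_0$, so \eqref{eq:dom} holds for the axis too. Now $R$ and $R^-$ are finite, and $1/M=R^-\ge-R=1/N>0$. Hence $\sigma=1$ and $M\le N$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:graph}:}
Conditions (i) and (ii) are necessary by Theorem \ref{th:splice} and Lemmas \ref{lem:seifert} and \ref{lem:rec}. Assume that they hold. The rules of Definition \ref{def:type} are monotone in the $\sigma_i$, so (ii) also holds for every connected subtree. By Lemma \ref{lem:rec}, for a splice of two adjacent subtrees which are $L$-space links, the inequalities of Theorem \ref{th:splice} reduce to $N'N''<1$.

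For a piece $S$, let $L_S$ be the splice of $S$ and all pieces behind it, as seen from the root. We show by induction that $L_S$ is an $L$-space link if and only if all its pieces pass. By Lemma \ref{lem:rec}, the output of $S$ is then the invariant $N$ of $L_S$.

By Theorem \ref{th:splice} and induction, we may assume that the links behind $S$ are $L$-space links, whose invariants $N$ are the numbers $x_i$. Splice them to $S$ one at a time, starting with the non-critical slots. Then $L_S$ is an $L$-space link if and only if every step produces one. The step at a slot $j$ does so if and only if $x_jN<1$. Here $N$ is the output at $j$, computed with $x_i=0$ at the slots not yet treated.

In a key chain, $N=0$ at each meridian, since the axis still has $y_0=\infty$. At the axis the condition is $x_0R<1$. It is vacuous if $y_0=\infty$, and otherwise it says that $R+y_0<0$.

In a positive piece, as long as no critical slot has been treated, we have $R\ge\sum_{i\ne j}y_i\ge1/P-\beta_j/w_j$. Hence
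\begin{equation}\label{eq:below}
0\le N<f_j.
\end{equation}
So the step succeeds if $x_jf_j\le1$, that is, if $j$ is not critical or $y_j=\infty$. If $x_jf_j>1$, then $x_jN<1$ is equivalent to $R+y_j<0$, because $\psi_j(1/s)$ decreases for $s<f_j$.

In both kinds of pieces, since the maximum $R$ is attained, $R+y_j<0$ means that $\sum_{i\ne j}u_i(k)-1<-ky_j$ for all $k$. The left side is an integer, so this is exactly \eqref{eq:test}.

It remains to see that a second critical slot $j'$ causes a failure. Suppose that the step at the first critical slot $j$ has succeeded. If $y_j=\infty$, then the output at $j'$ is $f_{j'}$. Otherwise \eqref{eq:test} holds with $x_{j'}=0$, so
\[
\sum_{i\ne j'}u_i(k)-1\le-u_{j'}(k)<-k\beta_{j'}/w_{j'}\qquad\text{for all }k.
\]
Then $R<-\beta_{j'}/w_{j'}$, and the output at $j'$ exceeds $f_{j'}$. In both cases $x_{j'}N\ge1$. This completes the induction.

Finally, let all pieces be positive. Every torus in $S^3$ bounds a solid torus. So at each edge, one of the two spliced components is an unknot in its half of the link. Such a slot $o$ emits $0$. Indeed, it has nonzero linking number with the other slots of its piece, so the components spliced to those slots must be unknots, and $K_o$ must be unknotted in the piece. The claim follows by induction, and it implies (ii). \hfill$\square$

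\medskip
We can now say exactly which property singles out the algebraic links.

\begin{corollary}\label{cor:alg}
A non-split graph link without key chains is algebraic, for some orientation, if and only if it is an $L$-space link and remains one after adding any number of regular fibers of its pieces.
\end{corollary}

\begin{proof}
By \cite[Theorem 9.4]{EN}, the link is algebraic if and only if all pieces are positive and $ff'<1$ for the fiber slopes $f,f'$ of any two slots spliced to each other. This condition is not affected by adding fibers. If it holds, then \eqref{eq:below} and induction show that no slot is critical, so the link is an $L$-space link.

Suppose that all pieces are positive and the condition fails at some edge. Then $ff'>1$, since the fibers do not match across a JSJ torus. Add $n$ fibers to both adjacent pieces, and consider the splice of these two pieces alone. As $n\to\infty$, the two numbers $R$ tend to $+\infty$, so the outputs tend to $f$ and $f'$. For large $n$ their product exceeds $1$, and Theorem \ref{th:splice} applies.
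\end{proof}

It was known that sufficiently positive cables of $L$-space links are $L$-space links \cite{BG}. Here is the exact range.

\begin{corollary}\label{cor:cable}
Let $K$ be a component of any link $L$, not a split unknot. Let $p,q\ge1$ be coprime and $np\ge2$. Replace $K$ by $n$ parallel copies of its $(p,q)$-cable, where $p$ is the winding number. The result is an $L$-space link if and only if $L$ is one and
\[
N(L,K)<\frac qp+\frac1{pb},
\]
where $b$ is the $n$-th smallest non-negative integer with $bq\equiv-1\pmod p$.
\end{corollary}

\begin{proof}
We splice $L$ with a positive piece along a slot $o$ of weight $q$. The piece has $n$ other slots, all regular, and a leaf of weight $p$ if $p>1$. Take $\beta_i=0$ on these $n$ slots, and let $0\le\beta<p$ satisfy $\beta q\equiv1\pmod p$. Then $\beta_o/q=1/(pq)-\beta/p$, and $k=1$ gives $R=n-1+\lceil\beta/p\rceil$. So $pR-\beta=b$, and the output is $pb/(qb+1)$. The emitted type is $0$. Now apply Theorem \ref{th:splice}.
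\end{proof}

If $L$ is a nontrivial knot, then $N=2g-1$ is an integer and the inequality becomes $2g-1\le q/p$. This is the condition of \cite{Hed,Hom1,GH}.

\begin{example}
Let $p,q\ge2$ and $n\ge2$. A component $K$ of the torus link $T((n+1)p,(n+1)q)$ has $N=pq-1/n$. Replace $K$ by its $(2n-1,(2n-1)pq-2)$-cable. Then $b=n$, and the bound in Corollary \ref{cor:cable} is exactly $pq-1/n$. So this link with $n+1$ components is not an $L$-space link. All its proper sublinks are: deleting the cable leaves a torus link, and deleting another component lowers $N$ to $pq-1/(n-1)$. Thus the $L$-space property of graph links cannot be detected on sublinks of bounded size.
\end{example}

\begin{example}
Tie right-handed trefoils into components of $T(3,3)$. Each connected sum contributes a key chain, which sends the output $0$ and the type $1$ to the piece $T(3,3)$. With that piece as the root, every piece passes. Condition (ii) holds for two trefoils and fails for three. So we get an $L$-space link in the first case but not in the second.
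\end{example}

\begin{remark}
(a) The numbers $pb/(qb+1)$ in the proof of Corollary \ref{cor:cable} take all positive rational values. Hence the inequalities \eqref{eq:test} occur with arbitrary rational $x_i>0$, already for cables of $T(3,3)$.

(b) For an algebraic link, Lemma \ref{lem:interval} gives the sharp bound on one surgery coefficient when the others are large. Let $v_j$ be the valuations of the branches, and let $\kappa_j=2g(K_j)+\sum_{i\ne j}\ell_{ij}$. By \cite{GN2}, $G(s)=1$ if and only if some germ $h$ has $v_K(h)=\kappa_K/2-s_K$ and $v_j(h)\ge\kappa_j/2-s_j$ for $j\ne K$. By the symmetry of $H$, $G(s)=0$ if and only if $G(\mu-s)=1$. Multiplying the two germs that witness an element of $\cD$, we get
\[
N=\sup\Big\{\frac{\kappa_K-1-v_K(h)}{b}:\ b\ge1,\ v_j(h)\ge\kappa_j-b\ell_j\text{ for all }j\ne K\Big\}.
\]
For two transverse cusps this gives $N=3$, in agreement with the computation in \cite{GN3}. The bound of \cite{GN1} for this link is $6$.
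\end{remark}

Theorem \ref{th:splice} applies to pieces of every geometric type, but it does not say which hyperbolic links are $L$-space links. That problem, which includes the classification of hyperbolic $L$-space knots, is not addressed here.

\end{document}
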